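\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\La}{\mathcal L}
\newcommand{\Rel}{\mathcal R}
\newcommand{\K}{\mathbb K}
\newcommand{\curl}{\operatorname{curl}}

\title{Existence and weak-strong uniqueness of suitable weak solutions for nematic electrolytes in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Nernst--Planck--Poisson equations coupled to the Ericksen--Leslie equations in a bounded three-dimensional domain. The director is an unknown of unit length, the number of species is arbitrary, and the permittivity and mobility tensors are unrelated. For data of any size we construct global weak solutions that satisfy the energy inequality, and we prove that they agree with a classical solution as long as one exists. The momentum balance is written with the elastic and electric forces and contains no defect measure. Its version with the stress tensor can be achieved up to an arbitrarily small error.
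\end{abstract}

\section{Introduction}

In a nematic liquid crystal, the response of dissolved ions to an electric field depends on the local orientation $d$ of the molecules. This effect lets an alternating voltage drive a steady flow, which is useful for pumping and mixing on small scales \cite{Peng}. H\"omberg, Lasarzik and Plato \cite{HLP} constructed weak solutions with an energy inequality when $d$ is a given Lipschitz field. In the material itself, the director is turned by the flow and by the field, and it may form defects. We treat this fully coupled problem, in the form given in \cite{DLS1} to the model of \cite{CGLW}:
\begin{subequations}\label{sys}
\begin{align}
\partial_tv+(v\cdot\nabla)v+\nabla p-\nabla\cdot S(d;\nabla v,h)+\nabla d^Th+\rho\nabla\psi&=0,\qquad \nabla\cdot v=0,\label{ns}\\
\partial_td+(v\cdot\nabla)d-\K(d)\nabla v&=h,\qquad |d|=1,\label{kin}\\
(I-d\otimes d)\big(\Delta d+\varepsilon(d\cdot\nabla\psi)\nabla\psi\big)&=h,\label{mol}\\
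\partial_tc_i+\nabla\cdot(c_iv)-\nabla\cdot\big(\Lambda_i(d)(\nabla c_i+z_ic_i\nabla\psi)\big)&=0,\qquad i=1,\dots,N,\label{np}\\
-\nabla\cdot(\E(d)\nabla\psi)&=\rho:=\textstyle\sum_iz_ic_i.\label{po}
\end{align}
\end{subequations}
The equations are posed in $Q=\Omega\times(0,T)$, where $\Omega\subset\R^3$ is a smooth bounded domain. Here $v$ is the velocity, $h$ the molecular field, $\psi$ the electric potential, and $c_i$ the concentration of a species with valence $z_i$ and mobility tensor $\Lambda_i$. The permittivity is $\E(d)=I+\varepsilon\,d\otimes d$. The viscous stress is $S$, and $\K$ describes how the flow rotates the director. On $\Gamma=\partial\Omega$ we anchor the director and otherwise take the conditions of \cite{HLP}:
\begin{equation}\label{bc}
v=0,\quad d=d_0,\quad \Lambda_i(d)(\nabla c_i+z_ic_i\nabla\psi)\cdot n=0,\quad \E(d)\nabla\psi\cdot n+\tau\psi=\xi .
\end{equation}
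The datum $\xi$ is the applied voltage.

For isotropic electrolytes, global weak solutions in three dimensions are due to \cite{BFPR,FS}. Much less is known for \eqref{sys}. Feireisl, Rocca, Schimperna and Zarnescu \cite{FRSZ} relax the constraint $|d|=1$ and prove weak sequential stability on the torus. Ba\v nas, Lasarzik and Prohl \cite{BLP} keep the constraint and obtain dissipative solutions, which satisfy an inequality in place of the momentum balance. Both works need $\Lambda_i=\E$. Du, Lee and Simonett prove local existence of strong solutions \cite{DLS1} and global existence of weak solutions on the two-dimensional torus \cite{DLS2}. They leave the three-dimensional case open.

The obstacle is that the elastic energy of approximate solutions can concentrate. Without ions, Lin and Wang \cite{LW} exclude this when the director takes values in a hemisphere. That condition is not preserved under an electric torque. In two dimensions and in axial symmetry, concentrations cancel in the sense of DiPerna and Majda \cite{DM}; see \cite{Ko,KW}. For general data, the Ericksen--Leslie equations have been solved in generalized senses that carry a defect; see \cite{LR} and its references.

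We prove global existence and weak-strong uniqueness for \eqref{sys} in three dimensions, with no restriction on the size of the data or of the anisotropies. There are three main points.

First, the energy bounds the electric torque only in $L^1$, whereas the theory of \cite{LW} needs a tension field in $L^2$. We obtain a monotonicity formula from the \emph{sum} of the elastic and Maxwell stresses, in which the torque cancels, and combine it with De Giorgi's theorem for \eqref{po}. It follows that the energy concentrates only near sets of finite length.

Second, such sets have zero capacity, so a fluid with finite dissipation cannot carry a force on them. We turn this into an estimate that is uniform in the regularization. The sets may move arbitrarily fast in the limit, so we follow them scale by scale.

Third, the electrostatic energy is not convex in $d$, and the energy controls the concentrations only in $L\log L$. For uniqueness we therefore use the dissipation where the concentrations are large.

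Section~\ref{s:main} states the results and Section~\ref{s:pre} collects tools. Existence is proved in Section~\ref{s:ex} and weak-strong uniqueness in Section~\ref{s:ws}. The Appendix solves the regularized system.

\section{Main results}\label{s:main}

We write $L^pL^q$ for $L^p(0,T;L^q(\Omega))$, and similarly for other spaces. Moreover $(\nabla d)_{ij}=\partial_jd_i$, and $B_s(\Sigma)$ is the union of the open balls of radius $s$ centred in $\Sigma$. We fix a radial mollifier $\varphi\ge0$ supported in $B_1$, and let $f_r$ be the spatial mollification at scale $r$ of $f$, extended by zero. For pairs $y=(G,h)$ and $y'=(G',h')$ in $\R^{3\times3}\times\R^3$ put
\[
\Q_d(y,y')=S(d;G,h):G'+(\K(d)G+h)\cdot h'.
\]

\begin{ass}\label{ass}
We have $\varepsilon>-1$, $\tau>0$, $z_i\ne0$ and $\xi\in W^{1,2}(0,T;L^\infty(\Gamma))$. For $d\in\mathbb S^2$, the matrices $\Lambda_i(d)$ are symmetric and positive definite, and the maps $S(d;\cdot,\cdot)$ and $\K(d):\R^{3\times3}\to d^\perp$ are linear. All of them are Lipschitz in $d$. There is $\nu>0$ with $\Q_d(y,y)\ge\nu(|G+G^T|^2+|h|^2)$ whenever $\operatorname{tr}G=0$.
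\end{ass}

This covers Leslie's stress. Let $A$ be the symmetric part of $G$, let $P=I-d\otimes d$, and put $\mathring d=Ph-\gamma_2PAd$. Take $\K(d)G=(G-A)d-\gamma_2PAd$ and
\[
S=\alpha_1(d\cdot Ad)\,d\otimes d+\alpha_2\mathring d\otimes d+\alpha_3d\otimes\mathring d+\alpha_4A+\alpha_5Ad\otimes d+\alpha_6d\otimes Ad,
\]
where $\alpha_3-\alpha_2=1$ and $\gamma_2=\alpha_6-\alpha_5$. The assumption then holds under the conditions of \cite{DLS1}, namely $\alpha_1\ge0$, $\alpha_4>0$ and $4(\alpha_5+\alpha_6)>(\gamma_2+\alpha_2+\alpha_3)^2$.

With $m_i=2\nabla\sqrt{c_i}+z_i\sqrt{c_i}\nabla\psi$, the energy and the dissipation are
\begin{align*}
\F&=\int_\Omega\frac12|v|^2+\frac12|\nabla d|^2+\sum_ic_i(\ln c_i-1)+\frac12\E(d)\nabla\psi\cdot\nabla\psi+\frac\tau2\int_\Gamma\psi^2,\\
\D&=\int_\Omega\Q_d\big((\nabla v,h),(\nabla v,h)\big)+\sum_i\Lambda_i(d)m_i\cdot m_i .
\end{align*}

\begin{definition}[Suitable weak solutions]\label{def}
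We call $(v,d,h,c,\psi)$ a suitable weak solution if the following hold.
\begin{enumerate}
\item We have $v\in L^\infty L^2_\sigma\cap L^2H^1_0$, $d-d_0\in L^\infty H^1_0$, $\partial_td\in L^2L^{3/2}$, $\psi\in L^\infty H^1$, $c_i\ge0$, $c_i\ln c_i\in L^\infty L^1$, $\sqrt{c_i}\in L^2H^1$ and $h,\rho,\sqrt{c_i}\nabla\psi\in L^2(Q)$.
\item Equation \eqref{kin} holds almost everywhere, and $d(0)=d_0$.
\item For all solenoidal $\phi\in C^1_c(\Omega\times[0,T))$ and all $\zeta\in C^1_c(\overline\Omega\times[0,T))$,
\begin{align}
\int_Q-v\cdot\partial_t\phi+S:\nabla\phi+\big((v\cdot\nabla)v+\nabla d^Th+\rho\nabla\psi\big)\cdot\phi&=\int_\Omega v_0\cdot\phi(0),\label{wv}\\
\int_Q-c_i\partial_t\zeta+\big(\sqrt{c_i}\Lambda_i(d)m_i-c_iv\big)\cdot\nabla\zeta&=\int_\Omega c_{i,0}\zeta(0).\label{wc}
\end{align}
\item Let $\Theta=\varepsilon(d\cdot\nabla\psi)\nabla\psi$ and $\lambda=|\nabla d|^2-\Theta\cdot d$. For almost all $t$, all $w\in H^1_0\cap L^\infty$ and all $\chi\in H^1$,
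\begin{align}
\int_\Omega\nabla d:\nabla w-\Theta\cdot w&=\int_\Omega(\lambda d-h)\cdot w,\label{wd}\\
\int_\Omega\E(d)\nabla\psi\cdot\nabla\chi+\int_\Gamma(\tau\psi-\xi)\chi&=\int_\Omega\rho\chi.\label{wp}
\end{align}
\item For almost all $t$,
\begin{equation}\label{en}
\F(t)+\int_0^t\D\le\F(0)+\int_0^t\!\!\int_\Gamma\psi\,\partial_t\xi .
\end{equation}
\end{enumerate}
\end{definition}

For smooth fields, \eqref{mol} and \eqref{po} give $\nabla d^Th+\rho\nabla\psi=\nabla\cdot\Pi$, where
\[
\Pi=\nabla d^T\nabla d-\nabla\psi\otimes\E(d)\nabla\psi-\tfrac12\big(|\nabla d|^2-\E(d)\nabla\psi\cdot\nabla\psi\big)I
\]
combines the Ericksen and Maxwell stresses.

\begin{thm}[Existence]\label{thm:ex}
Let Assumption~\ref{ass} hold and let $T>0$. For all $v_0\in L^2_\sigma(\Omega)$, $d_0\in H^1(\Omega;\mathbb S^2)$ and $0\le c_{i,0}\in L^2(\Omega)$ there is a suitable weak solution. Given $\eta>0$, it can be chosen such that
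\begin{equation}\label{stress}
\Big|\int_Q\Pi:\nabla X+(\nabla d^Th+\rho\nabla\psi)\cdot X\Big|\le\eta\|\nabla X\|_{L^\infty}\qquad\text{for all }X\in C_c^\infty(Q;\R^3).
\end{equation}
\end{thm}

\begin{thm}[Weak-strong uniqueness]\label{thm:ws}
Let Assumption~\ref{ass} hold. Let $(\tilde v,\tilde d,\tilde c,\tilde\psi)\in C^3(\overline Q)$ solve \eqref{sys}, \eqref{bc}, with $\tilde c_i>0$ on $\overline Q$. Then every suitable weak solution with the same data coincides with it.
\end{thm}

\begin{remark}
Every term in \eqref{wv} is an integrable function determined by the solution. The papers \cite{LW,DLS2} use a different weak form of the momentum balance, with $\nabla\cdot\Pi$ in place of the forces. For nonsmooth $d$ the two forms need not agree. By \eqref{stress}, we obtain that form up to the divergence of a measure of mass at most $\eta$. We do not prove \eqref{stress} with $\eta=0$.
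\end{remark}

\section{Preliminaries}\label{s:pre}

\subsection{Regularized coefficients}

Choose a smooth $\chi_*:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[1/2,\infty)$, and put $\pi(d)=\chi_*(|d|)\,d/|d|$. We extend $(S,\K,\Lambda_i)$ to $d\in\R^3$ as $\chi_*(|d|)$ times its value at $d/|d|$ plus $1-\chi_*(|d|)$ times $(G+G^T,0,I)$. This preserves coercivity and the relation $\K(d)G\perp d$.

For $\kappa\in(0,1]$, let $H_\kappa(0)=0$ and $H_\kappa'(s)=\max(-1/\kappa,\min(s,1/\kappa))$. Let $H_0(s)=s^2/2$. Define
\[
W_\kappa(d)=\frac{(1-|d|^2)^2}{4\kappa^2},\qquad e_\kappa=\frac12|\nabla d|^2+W_\kappa(d),\qquad \La_\kappa(d,E)=\frac12|E|^2+\varepsilon H_\kappa(\pi(d)\cdot E).
\]
The map $E\mapsto\partial_E\La_\kappa$ is strongly monotone. It has the form $AE$, where the symmetric matrix $A=A(d,E)$ has its eigenvalues between $1$ and $1+\varepsilon$. The torque $\Theta_\kappa=\partial_d\La_\kappa(d,\nabla\psi)$ satisfies
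\begin{equation}\label{torque}
|\Theta_\kappa|\le C|\nabla\psi|\min(|\nabla\psi|,1/\kappa),\qquad \Theta_\kappa\cdot d=0\ \text{ if }|d|\ge1/2 .
\end{equation}
We define the electrostatic energy by
\begin{equation}\label{Fel}
F_\kappa(\rho,d,\xi)=\max_{\psi\in H^1}\Big\{\int_\Omega\rho\psi-\La_\kappa(d,\nabla\psi)+\int_\Gamma\xi\psi-\frac\tau2\psi^2\Big\}.
\end{equation}
The maximizer solves
\begin{equation}\label{rp}
-\nabla\cdot\partial_E\La_\kappa(d,\nabla\psi)=\rho\ \text{ in }\Omega,\qquad \partial_E\La_\kappa\cdot n+\tau\psi=\xi\ \text{ on }\Gamma .
\end{equation}
Hence $F_\kappa=\int_\Omega(\partial_E\La_\kappa\cdot\nabla\psi-\La_\kappa)+\frac\tau2\int_\Gamma\psi^2$, which is comparable to $\|\psi\|_{H^1}^2$. For $\kappa=0$ and $|d|=1$ we recover \eqref{wp} and the last two terms of $\F$. We put
\[
\F_\kappa=\int_\Omega\Big(\frac12|v|^2+e_\kappa+\sum_ic_i(\ln c_i-1)\Big)+F_\kappa .
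\]

\subsection{Estimates for the ions}

The next lemma separates diffusion from migration. For $K=0$ on the torus it is a computation from \cite{DLS2}. The boundary term is treated as in \cite{HLP}.

\begin{lem}\label{lem:sep}
Let $\psi$ solve \eqref{rp} with $\rho=\sum z_ic_i$. Assume $\sqrt{c_i}\in H^1$, $\sqrt{c_i}\nabla\psi\in L^2$ and $\|\psi\|_{H^1}+\|\xi\|_{L^\infty}\le C_0$. For $K\ge0$ put $\rho_K=\sum z_i(c_i-K)_+$. Then
\[
\int_\Omega\rho_K^2+\sum_i\int_{\{c_i>K\}}|\nabla\sqrt{c_i}|^2+c_i|\nabla\psi|^2\le C\sum_i\int_{\{c_i>K/2\}}|m_i|^2+c_i+K|\nabla\psi|^2,
\]
where $C$ depends on $K$ and $C_0$ but not on $d$ or $\kappa$.
\end{lem}

\begin{proof}
Expand $\sum_i\int_{\{c_i>K\}}Am_i\cdot m_i$, with $A=A(d,\nabla\psi)$. The squares control the sum on the left. The mixed terms add up to
\[
2\int_\Omega A\nabla\psi\cdot\nabla\rho_K=2\int_\Omega\rho\rho_K+2\int_\Gamma\rho_K(\xi-\tau\psi).
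\]
To justify this identity, test \eqref{rp} with $\sum z_i\min((c_i-K)_+,j)\in H^1$ and let $j\to\infty$. We have $\rho\rho_K\ge\rho_K^2-CK|\rho_K|$.

With $f_i=(\sqrt{c_i}-\sqrt{K/2})_+$ we have $|\rho_K|\le C\sum f_i^2$. The trace map $H^1(\Omega)\to L^q(\Gamma)$ is bounded for $q=4$ and compact for $q=8/3$. So the boundary term is at most $\sum_i(\delta\|\nabla f_i\|_2^2+C_\delta\|f_i\|_2^2)$ for any $\delta>0$. The part of $\|\nabla f_i\|_2^2$ that comes from $\{c_i>K\}$ is absorbed. On $\{K/2<c_i\le K\}$ we use $|\nabla\sqrt{c_i}|^2\le C(|m_i|^2+K|\nabla\psi|^2)$.
\end{proof}

\begin{lem}\label{lem:comp}
Let $\kappa_n\to\kappa\in[0,1]$ and $\xi_n\to\xi$ in $L^\infty(\Gamma\times(0,T))$. Consider a sequence that solves \eqref{rp} and has the regularity required in Lemma~\ref{lem:sep} at almost every time. Assume that $\F_{\kappa_n}$ is bounded in $L^\infty(0,T)$ and that $m_{i,n}$ and $\nabla v_n$ are bounded in $L^2(Q)$. Then
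\begin{equation}\label{ion}
\|\sqrt{c_{i,n}}\|_{L^2H^1\cap L^{10/3}(Q)}+\|\sqrt{c_{i,n}}\nabla\psi_n\|_{L^2(Q)}+\|\rho_n\|_{L^2(Q)}\le C.
\end{equation}
Assume also that $d_n\to d$ almost everywhere, that $v_n\to v$ in $L^2(Q)$, and that $\int_\Omega c_{i,n}\zeta$ converges in $L^1(0,T)$ for every polynomial $\zeta$. Then, along a subsequence, $c_{i,n}\to c_i$ in $L^{3/2}(Q)$, $\psi_n\to\psi$ in $L^2H^1$, $m_{i,n}\rightharpoonup m_i$ in $L^2(Q)$, and the limit solves \eqref{rp}. The torques and the products $c_{i,n}v_n$ and $\rho_n\nabla\psi_n$ converge in $L^1(Q)$. The fluxes $\sqrt{c_{i,n}}\Lambda_i(d_n)m_{i,n}$ converge weakly in $L^1(Q)$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:sep} with $K=0$ and interpolation give \eqref{ion}. So $c_{i,n}$ is bounded in $L^{5/4}W^{1,5/4}$ and in $L^{5/3}(Q)$. By Ehrling's lemma it converges in $L^1(Q)$, and hence in $L^{3/2}(Q)$. Let $\psi$ solve \eqref{rp} with the limit data. Strong monotonicity bounds $\|\psi_n-\psi\|_{H^1}$ by a constant times
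\[
\|\rho_n-\rho\|_{6/5}+\|\xi_n-\xi\|_\infty+\|\partial_E\La_{\kappa_n}(d_n,\nabla\psi)-\partial_E\La_\kappa(d,\nabla\psi)\|_2 .
\]
Along a subsequence this tends to zero for almost every $t$. Thus $\psi_n\to\psi$ in $L^2H^1$. The products $c_{i,n}v_n$ and $\rho_n\nabla\psi_n$ converge in measure and are bounded in $L^{10/9}(Q)$. The torques converge by \eqref{torque}. The remaining terms are products of a strongly and a weakly convergent sequence in $L^2(Q)$.
\end{proof}

\subsection{Solenoidal cut-off functions}

\begin{lem}\label{lem:cut}
Let $0<s\le r$, and let $\Sigma\subset\R^3$ be finite with $\#(\Sigma\cap B_R(x))\le\mathcal NR/s$ for all $x$ and all $R\ge s$. Assume $\delta^2:=\mathcal Ns/r\le1$. For each coordinate vector $\mathbf e_j$ there are a smooth vector field $A$ and a smooth function $0\le b\le1$, both supported in $B_{Cr}(\Sigma)$, such that
\[
b=1\text{ on }B_s(\Sigma),\qquad r^{-1}|A|+|\curl A-b\,\mathbf e_j|\le C\delta,\qquad|\nabla^lA|\le C_l\,rs^{-l}.
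\]
\end{lem}

\begin{proof}
Let $j=3$. Take a smooth partition of unity $(\zeta_\iota)$ at scale $r$ and keep the members whose support meets $B_s(\Sigma)$. For each of them, project the points of $\Sigma$ within distance $s$ of its support onto the $(x_1,x_2)$-plane. Choose $0\le\beta_\iota(x_1,x_2)\le1$ equal to $1$ within distance $s$ of these projections and to $0$ beyond distance $3s$, with $|\nabla^l\beta_\iota|\le C_ls^{-l}$. Its support has area at most $C\mathcal Nrs=C\delta^2r^2$.

Let $Y_\iota=\beta_\iota*\frac{x}{2\pi|x|^2}$ in the plane. Then $\nabla\cdot Y_\iota=\beta_\iota$. The integral of $|x|^{-1}$ over a planar set is at most $C$ times the square root of its area, so $|\nabla^lY_\iota|\le C_l\delta rs^{-l}$. Now put $A=\sum\zeta_\iota\,(-Y_\iota^2,Y_\iota^1,0)$ and $b=\sum\zeta_\iota\beta_\iota$.
\end{proof}

\section{Existence of suitable weak solutions}\label{s:ex}

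We solve a Ginzburg--Landau approximation, locate the concentration of its energy at fixed times, and show that this concentration exerts no force.

\subsection{The regularized system}

We drop the constraint $|d|=1$, replace \eqref{po} by \eqref{rp}, and replace \eqref{mol} by
\begin{equation}\label{rd}
h=\Delta d-W_\kappa'(d)+\Theta_\kappa .
\end{equation}

\begin{propo}\label{prop:reg}
For every $\kappa\in(0,1]$ there is a solution of the regularized system with $|d|\le1$ and $d\in L^2H^2_{\rm loc}$. It satisfies Definition~\ref{def} without the constraint $|d|=1$, with \eqref{rd} and \eqref{rp} in place of \eqref{wd} and \eqref{wp}, and with $\F_\kappa$ in place of $\F$.
\end{propo}

The proof is in the Appendix. We have $W_\kappa(d_0)=0$ and $\F_\kappa(0)\to\F(0)$, and the last term in \eqref{en} is at most $C\sup_t(\F_\kappa+C)^{1/2}$. Hence
\begin{equation}\label{unif}
\operatorname*{ess\,sup}_t\F_\kappa+\|\nabla v\|_{L^2(Q)}+\|h\|_{L^2(Q)}+\|m_i\|_{L^2(Q)}+\|\partial_td\|_{L^2L^{3/2}}\le C
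\end{equation}
uniformly in $\kappa$. The last bound comes from \eqref{kin}. The estimate \eqref{ion} is uniform as well.

\begin{lem}\label{lem:noether}
Let $d\in H^1\cap H^2_{\rm loc}$ and $\psi\in H^1$ solve \eqref{rd} and \eqref{rp} with $h,\rho\in L^2$. Put $\Pi_\kappa=\nabla d^T\nabla d-e_\kappa I-\nabla\psi\otimes\partial_E\La_\kappa+\La_\kappa I$. Then
\begin{equation}\label{noether}
\int_\Omega\Pi_\kappa:\nabla X+(\nabla d^Th+\rho\nabla\psi)\cdot X=0\qquad\text{for all }X\in C_c^\infty(\Omega;\R^3).
\end{equation}
\end{lem}

\begin{proof}
Testing \eqref{rd} with $\nabla d\,X$ gives
\[
\int(\nabla d^T\nabla d-e_\kappa I):\nabla X=-\int(h-\Theta_\kappa)\cdot\nabla d\,X .
\]
Let $Y_s$ be the flow of $X$. Insert $\psi\circ Y_s$ in \eqref{Fel}, change variables in the integral of $\La_\kappa$, and differentiate at $s=0$. This is allowed because $s\mapsto d\circ Y_{-s}$ and $s\mapsto\psi\circ Y_s$ are $C^1$ in $L^2$, and $|\partial_d\La_\kappa|\le C|\nabla\psi|/\kappa$. We get
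\[
\int(\nabla\psi\otimes\partial_E\La_\kappa-\La_\kappa I):\nabla X=\int\Theta_\kappa\cdot\nabla d\,X+\rho\nabla\psi\cdot X .
\]
Subtract the two identities.
\end{proof}

\subsection{Energy estimates at a fixed time}

\begin{definition}\label{def:thin}
Fix an open set $U\Subset\Omega$ and an exponent $\gamma\ge1$. A map $d\in H^1(\Omega)$ is \emph{$M$-thin} if for every $0<s\le M^{-\gamma}$ there is a finite set $\Sigma\subset U$ such that
\begin{align}
\#(\Sigma\cap B_r(x))&\le M^\gamma r/s&&\text{for all $x$ and all }r\ge s,\label{thin1}\\
\int_{U\setminus B_s(\Sigma)}|\nabla(d-d_\sigma)|^2&\le1/M&&\text{for all }0<\sigma\le M^{-\gamma}s.\label{thin2}
\end{align}
\end{definition}

\begin{propo}\label{prop:thin}
Given $U$ and $C_0$, there are $\gamma$ and $M_0$, independent of $\kappa$, with the following property. In the setting of Lemma~\ref{lem:noether}, assume $|d|\le1$ and $\int e_\kappa+\|\psi\|_{H^1}^2\le C_0$. Then $d$ is $M$-thin for every $M\ge\max(M_0,\|h\|_2^2+\|\rho\|_2^2)$.
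\end{propo}

Monotonicity followed by a small-energy estimate is the scheme of \cite{LW}. The use of Hardy spaces for maps into spheres goes back to H\'elein and Evans \cite{Ev}.

\begin{proof}
Fix $U\Subset U'\Subset\Omega$ and a small radius $R_0$ with $B_{4R_0}(U')\subset\Omega$. The letter $\beta$ denotes a positive exponent, depending only on $\varepsilon$, that may decrease from line to line.

\emph{Step 1: the torque.} The potential solves $-\nabla\cdot(A\nabla\psi)=\rho\in L^2$ with uniformly elliptic $A$. We use the interior H\"older estimate of De Giorgi \cite[Thm.~8.24]{GT}, Caccioppoli's inequality and Meyers' estimate \cite{Me}. They give $\alpha\in(0,1/2]$ and $p\in(1,2)$ such that
\begin{equation}\label{dg}
\int_{B_r(x)}|\nabla\psi|^2\le CMr^{1+\alpha}\quad(x\in U',\ r\le R_0),\qquad\|\nabla\psi\|_{L^{2p}(U')}^2\le CM .
\end{equation}
Put $\omega=1-|d|^2$ and $F=1_{U'}(h-\Theta_\kappa)$. Then $\Delta d+\kappa^{-2}\omega d=F$ in $U'$, and by \eqref{torque}
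\begin{equation}\label{Fb}
\int_{B_r}|F|\le CMr^{1+\alpha}\ \text{ for all balls},\qquad\|F\|_p\le CM .
\end{equation}

\emph{Step 2: monotonicity.} Let $x_0\in U'$, and let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. Put $I(r)=\int\chi(|x-x_0|/r)\,e_\kappa$, and take $X=\chi(|x-x_0|/r)(x-x_0)$ in \eqref{noether}. Since $|\nabla d|^2\le2e_\kappa$ and $\chi'\le0$, the elastic part of the stress contributes at most $rI'-I$. By \eqref{dg},
\[
rI'-I\ge-Cr(MI)^{1/2}-CMr^{1+\alpha}.
\]
Thus $(I/r)'\ge-r^{-1/2}(I/r)-CMr^{\alpha-1}$, and integration gives
\begin{equation}\label{mono}
\frac1r\int_{B_r(x_0)}e_\kappa\le\frac CR\int_{B_R(x_0)}e_\kappa+CMR^\alpha\qquad(r\le R\le R_0).
\end{equation}
In particular the left-hand side is always at most $CM$.

\emph{Step 3: the set $\Sigma$.} Let $\delta\le1/16$, let $s$ be small with $Ms^\alpha\le\delta$, and let $\sigma\le\delta^2s$. Let $\Sigma$ be a maximal $s$-separated subset of $\{x\in U:\int_{B_s(x)}e_\kappa>\delta s\}$. The balls $B_s(y)$, $y\in\Sigma$, have bounded overlap. Hence
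\begin{equation}\label{count}
\#(\Sigma\cap B_r(x))\le CMr/(\delta s)\qquad(r\ge s).
\end{equation}
Put $V=U\setminus B_s(\Sigma)$ and $V_j=B_{js/8}(V)$. By \eqref{mono},
\begin{equation}\label{small}
\int_{B_r(y)}e_\kappa\le C\delta r\qquad(y\in V_4,\ r\le s/2).
\end{equation}
Take cut-off functions with gradients bounded by $C/s$, where $\eta_1=1$ on $V$ is supported in $V_1$, and $\eta_2=1$ on $V_2$ is supported in $V_3$. Set $u=d-d_\sigma$ and $w=\eta_1^2u-(\eta_1^2u)_\sigma$. Then $w$ is supported in $V_2$, and
\[
\|\nabla w\|_2+\|w\|_\infty\le C,\qquad\|w\|_q\le C\sigma^{2/q}\quad(q\ge2).
\]
Since $\|u\|_{L^2(V_3)}\le C\sigma$ and the mollifier is even,
\begin{equation}\label{test}
\int_V|\nabla u|^2\le\int\nabla u:\nabla(\eta_1^2u)+C\sigma/s\le\int\nabla d:\nabla w+C\delta^2 .
\end{equation}
We claim that $\int\nabla d:\nabla w\le CM\delta^\beta$. If $\kappa\ge\delta s$, this follows from $\|\omega\|_2\le C\kappa$, because
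\[
\int\nabla d:\nabla w=\int(\kappa^{-2}\omega d-F)\cdot w\le C\sigma/\kappa+CM\sigma^{2/p'}.
\]
From now on let $\kappa<\delta s$.

\emph{Step 4: the modulus of $d$.} We have $|\Delta d|\le\kappa^{-2}+|F|$ and $M\kappa^\alpha\le1$. Rescale by $\kappa$ and estimate the Newtonian potential using \eqref{Fb}. This gives $|d(x)-d(y)|\le C(|x-y|/\kappa)^\alpha$ for $y\in V_3$ and $|x-y|\le\kappa$. By \eqref{small}, $\kappa^{-3}\int_{B_\kappa(y)}\omega^2\le C\delta$. Therefore $0\le\omega\le C\delta^\beta$ on $V_3$. Next we test
\[
-\tfrac12\Delta\omega+\kappa^{-2}|d|^2\omega=|\nabla d|^2+F\cdot d
\]
with $\eta_2^2\omega$ and find $\int_{V_2}|\nabla\omega|^2\le CM\delta^\beta+C\kappa/s\le CM\delta^\beta$.

\emph{Step 5: the direction of $d$.} Let $j^{ab}=d^a\nabla d^b-d^b\nabla d^a$. Summing over $a$, we have
\[
\nabla d^b=d^aj^{ab}+\omega\nabla d^b-\tfrac12d^b\nabla\omega,\qquad\nabla\cdot j^{ab}=d^aF^b-d^bF^a .
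\]
By Step 4, the two terms containing $\omega$ contribute at most $CM\delta^\beta$ to \eqref{test}.

Fix $\chi_0\in C_c^\infty(U')$ equal to $1$ near $\overline U$. Write $\chi_0j^{ab}=J^{ab}+\nabla q^{ab}$ on $\R^3$, with $\nabla\cdot J^{ab}=0$ and $\|J^{ab}\|_2\le C$. The function $\Delta q^{ab}$ has compact support and obeys \eqref{Fb}. So $\|q\|_\infty+\|\nabla^2q\|_p\le CM$, and the Gagliardo--Nirenberg inequality gives $\|\nabla q\|_{2p}\le CM$. We integrate by parts:
\[
\int d^aj^{ab}\cdot\nabla w^b=-\int w^b\big(d^a\Delta q^{ab}+\nabla d^a\cdot\nabla q^{ab}+\nabla(\chi_0d^a)\cdot J^{ab}\big).
\]
The first two terms are bounded by $CM(\|w\|_{p'}+\|w\|_{2p'})\le CM\delta^\beta$. For the third we use the inequality $|\int w\,J\cdot\nabla f|\le C\|w\|_{\rm BMO}\|J\|_2\|\nabla f\|_2$, valid for solenoidal $J$ \cite{CLMS}.

Finally, $\|w\|_{\rm BMO}\le2\|\eta_1^2u\|_{\rm BMO}\le C\sqrt\delta$. On balls of radius at most $\sigma$, this follows from Poincar\'e's inequality and \eqref{small}. Larger balls are covered by balls of radius $\sigma$, on each of which $\int\eta_1^4|u|^2\le C\delta\sigma^3$. This proves the claim.

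Now choose $\delta=M^{-3/\beta}$. For large $\gamma$ and $M_0$, the conditions on $s$ and $\sigma$ in Step 3 follow from those in Definition~\ref{def:thin}. Then \eqref{count} gives \eqref{thin1}, and \eqref{test} gives \eqref{thin2}.
\end{proof}

\subsection{Cancellation of the concentrated force}

Let $\ell_k=\exp(-1.02^k)$, so that $\ell_{k+1}=\ell_k^{1.02}$.

\begin{propo}\label{prop:cancel}
Assume $|d|\le1$ and
\[
\|\nabla d\|_{L^\infty L^2}+\|\partial_td\|_{L^2L^{3/2}}+\|v\|_{L^2L^6}+\|h\|_{L^2(Q)}+\|S\|_{L^2(Q)}+\|f\|_{L^{5/4}(Q)}+\|g\|_{L^1(0,T)}\le C_0 .
\]
Assume that for almost every $t$ the map $d(t)$ is $M$-thin for all $M\ge\max(M_0,g(t))$, where $g\ge0$. Assume also that
\begin{equation}\label{mom}
\int_Q\nabla d^Th\cdot\Phi=\int_Qv\cdot\partial_t\Phi-S:\nabla\Phi+f\cdot\Phi\qquad\text{for all solenoidal }\Phi\in C^1_c(Q).
\end{equation}
Let $\phi\in C^1_c(U\times[0,T];\R^3)$, not necessarily solenoidal. Then for every $K\ge K_0$ there is $a\in[\ell_{K+1},\ell_K]$ with
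\[
\Big|\int_Q\nabla(d-d_a)^Th\cdot\phi\Big|\le\frac CK .
\]
The constants $C$ and $K_0$ depend only on $\phi,U,Q,\gamma,M_0$ and $C_0$.
\end{propo}

\begin{proof}
For $k\ge K$ put $M=k^4$ and $L=k^\vartheta$. The letter $P$ stands for bounds of the form $Ck^C$ with $C$ independent of $k$ and $\vartheta$. Only finitely many such bounds occur. We first take $\vartheta$ so large that $L\ge M^{2\gamma+1}$ and $P/L\le(k+1)^{-2}$, and then take $K_0$ large. Every positive power of $\ell_k$ decays faster than every power of $k$.

\emph{Step 1: a gap in the scales.} For $Z\in L^2$ and any monotone sequence $\sigma_j$, Plancherel's theorem gives $\sum_j\|Z_{\sigma_j}-Z_{\sigma_{j+1}}\|_2^2\le C\|Z\|_2^2$. The reason is that $\hat\varphi$ has finite variation along rays. The interval $[\ell_{k+1},\ell_k]$ contains exponentially many adjacent intervals of the form $[r/L,rL]$. So one of them, with $r=r_k$, satisfies
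\begin{equation}\label{gap}
\|S_{r/L}-S_{rL}\|_{L^2}+\|(\nabla d)_{r/L}-(\nabla d)_{rL}\|_{L^2}\le1/L .
\end{equation}
Put $a_k=r_kL$ and $s=r_kM^{-\gamma-1}$. Then $\ell_{k+2}\le a_{k+1}\le r_k/L\le M^{-\gamma}s$.

\emph{Step 2: freezing time.} Divide $[0,T]$ into intervals $I$ of equal length $\theta_k\in[\frac12\ell_k^{8/5},\ell_k^{8/5}]$. Call $I$ good if the mean of $g$ over $I$ is at most $M$. In each good interval choose $t_I$ such that $d(t_I)$ is $M$-thin, and let $\Sigma_I$ be the corresponding set at scale $s$. Lemma~\ref{lem:cut} with $\mathcal N=M^\gamma$ and $\delta=k^{-2}$ gives $A_{I,j}$ and $b_{I,j}$ for $j=1,2,3$. Their supports have measure at most $Cr^3\#\Sigma_I\le Pr^2$.

Choose $\chi_I\in C_c^\infty(I;[0,1])$ with $|\chi_I'|\le CM/\theta_k$ that equals $1$ outside a set of measure $\theta_k/M$. The set $\mathcal T_k$ of times at which no $\chi_I$ equals $1$ has measure at most $C/M$.

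\emph{Step 3: the test functions.} Starting from $\phi_K=\phi$, define
\[
\Phi_k=\sum_{I\text{ good}}\chi_I\sum_{j=1}^3\curl\big((\phi_k^j)_{r_k}A_{I,j}\big),\qquad\phi_{k+1}=\phi_k-\Phi_k .
\]
Each step enlarges the spatial support by at most $r_k$, so all supports stay in $U$. With $b_j=\sum_I\chi_Ib_{I,j}\in[0,1]$, Lemma~\ref{lem:cut} gives
\begin{equation}\label{rec}
|\phi_{k+1}^j-(1-b_j)\phi_k^j|\le Ck^{-2}\|\phi_k\|_\infty+r_k\|\nabla\phi_k\|_\infty .
\end{equation}
We claim that
\begin{equation}\label{ind}
\|\phi_k\|_\infty\le C,\qquad r_k\|\nabla\phi_k\|_\infty\le k^{-2},\qquad\|\partial_t\phi_k\|_\infty\le1/\theta_k .
\end{equation}
This is true for $k=K$. If it is true up to $k$, then
\begin{equation}\label{Phi}
|\nabla^l\Phi_k|\le Pr_k^{-l}\ \ (l=0,1,2),\qquad|\partial_t\Phi_k|\le P/\theta_k,\qquad|\operatorname{supp}\Phi_k(t)|\le Pr_k^2 .
\end{equation}
The second and third bounds for $k+1$ follow from $r_{k+1}\le r_k/L$ and $P\theta_{k+1}\le\theta_k$. The first follows from \eqref{rec}, applied to the largest component, since $\sum k^{-2}<\infty$. As a consequence of \eqref{rec} and \eqref{ind},
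\begin{equation}\label{van}
|\phi_{k+1}|\le Ck^{-2}\qquad\text{on }B_s(\Sigma_I)\times(I\setminus\mathcal T_k)\text{ for good }I.
\end{equation}

\emph{Step 4: telescoping.} Let $J_k=\int_Q\nabla(d-d_{a_k})^Th\cdot\phi_k$. Then $J_k\to0$ by \eqref{ind}, and
\begin{equation}\label{tele}
J_k-J_{k+1}=\int_Q\nabla d^Th\cdot\Phi_k-\int_Q\nabla d_{a_k}^Th\cdot\Phi_k+\int_Q\nabla(d_{a_{k+1}}-d_{a_k})^Th\cdot\phi_{k+1}.
\end{equation}
It suffices to bound each term by $Ck^{-2}$. We write $r=r_k$. By \eqref{Phi}, $\|\nabla^l\Phi_k\|_{L^2(Q)}\le Pr^{1-l}$.

For the first term we use \eqref{mom}. H\"older's inequality gives
\[
\Big|\int_Qv\cdot\partial_t\Phi_k\Big|\le P\theta_k^{-1}r^{5/3}\le P\ell_k^{1/15},\qquad\Big|\int_Qf\cdot\Phi_k\Big|\le Pr^{2/5}.
\]
Split $S=(S-S_{r/L})+(S_{r/L}-S_{rL})+S_{rL}$. In the first part we move the mollifier to $\nabla\Phi_k$. In the second we use \eqref{gap}, and in the third we integrate by parts. This gives
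\[
\Big|\int_QS:\nabla\Phi_k\Big|\le C\Big(\frac rL\|\nabla^2\Phi_k\|_2+\frac1L\|\nabla\Phi_k\|_2+\frac1{rL}\|\Phi_k\|_2\Big)\le\frac PL .
\]
The second term in \eqref{tele} is also at most $P/L$, because $|\nabla d_{a_k}|\le C/(rL)$.

In the third term write $d_{a_{k+1}}-d_{a_k}=w+(d_{r/L}-d_{rL})$, where $w=d_{a_{k+1}}-d_{r/L}$. The bracket contributes at most $C/L$ by \eqref{gap}. The times in $\mathcal T_k$ contribute at most $C|\mathcal T_k|^{1/2}\le Ck^{-2}$. At the remaining times, the set $B_s(\Sigma_I)$ contributes at most $Ck^{-2}$ by \eqref{van}. On its complement, \eqref{thin2} gives
\[
\|\nabla w(t_I)\|_{L^2(U\setminus B_s(\Sigma_I))}\le2k^{-2}.
\]
It remains to replace $t_I$ by $t\in I$. Young's convolution inequality gives $\|\nabla Z_\sigma\|_2\le C\sigma^{-3/2}\|Z\|_{3/2}$, and both scales in $w$ are at least $\ell_{k+2}$. Hence
\[
\Big(\sum_I\int_I\|\nabla w(t)-\nabla w(t_I)\|_{L^2(U)}^2\,dt\Big)^{1/2}\le C\ell_{k+2}^{-3/2}\theta_k\|\partial_td\|_{L^2L^{3/2}}\le C\ell_k^{1/30},
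\]
because $\frac85-\frac32\cdot1.02^2>\frac1{30}$. Summing \eqref{tele} over $k\ge K$ proves the result with $a=a_K$.
\end{proof}

\subsection{Limit passage}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We now attach the index $\kappa$ to the solutions of Proposition~\ref{prop:reg}, and pass to subsequences as $\kappa\to0$.

\emph{Step 1: compactness.} By \eqref{unif}, $d_\kappa\to d$ in $C([0,T];L^2)$ and weakly-$*$ in $L^\infty H^1$, with $|d|=1$. Also $h_\kappa\rightharpoonup h$ and $\nabla v_\kappa\rightharpoonup\nabla v$ in $L^2(Q)$. The time derivatives of $v_\kappa$ and $c_{i,\kappa}$ are bounded in $L^{10/9}$ with values in negative Sobolev spaces. So $v_\kappa\to v$ in $L^2(Q)$, and Lemma~\ref{lem:comp} applies. This yields \eqref{kin}, \eqref{wc}, \eqref{wp}, and the convergence of all terms in \eqref{wv} except the elastic force.

From \eqref{kin} and $|d|=1$ we get $h\cdot d=0$. As in \cite{Ch}, we take the cross product of \eqref{rd} with $d_\kappa$, which removes $W'_\kappa$. In the limit,
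\[
d\times h=\sum_j\partial_j(d\times\partial_jd)+d\times\Theta .
\]
Testing this equation with $d\times w$ gives \eqref{wd}.

\emph{Step 2: the elastic force.} Fix $\phi\in C^1_c(\Omega\times[0,T])$ and choose $U$ accordingly. We apply Proposition~\ref{prop:cancel} with
\[
g=\|h_\kappa\|_2^2+\|\rho_\kappa\|_2^2,\qquad f=-(v_\kappa\cdot\nabla)v_\kappa-\rho_\kappa\nabla\psi_\kappa .
\]
Its hypotheses hold uniformly in $\kappa$, by \eqref{unif}, \eqref{ion} and Proposition~\ref{prop:thin}. For fixed $K$, the scales $a(\kappa)$ converge along a subsequence to some $a\in[\ell_{K+1},\ell_K]$. Then $\nabla(d_\kappa)_{a(\kappa)}\to\nabla d_a$ strongly in $L^2(U\times(0,T))$. So every accumulation point of $\int_Q\nabla d_\kappa^Th_\kappa\cdot\phi$ lies within $C/K$ of $\int_Q\nabla d_a^Th\cdot\phi$ for some such $a$. Letting $K\to\infty$ gives
\begin{equation}\label{force}
\int_Q\nabla d_\kappa^Th_\kappa\cdot\phi\to\int_Q\nabla d^Th\cdot\phi .
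\end{equation}
This proves \eqref{wv}.

\emph{Step 3: the energy.} Let $\mathcal S(t)$ be the right-hand side of \eqref{en} minus its left-hand side, evaluated for the limit. The dissipation and each part of the energy are lower semicontinuous under the convergences above. So, for almost every $t$,
\[
0\le\limsup_{\kappa\to0}\int_\Omega\Big(\frac12|\nabla(d_\kappa-d)|^2+W_\kappa(d_\kappa)\Big)(t)\le\mathcal S(t).
\]
Thus \eqref{en} holds, and the limit is a suitable weak solution. Passing to the limit in \eqref{noether} with the help of \eqref{force}, we also obtain
\begin{equation}\label{slack}
\Big|\int_Q\Pi:\nabla X+(\nabla d^Th+\rho\nabla\psi)\cdot X\Big|\le C\|\nabla X\|_\infty\int_0^T\mathcal S .
\end{equation}
Here $X$ need not vanish at the initial or final time. The same bound holds on every initial time interval.

\emph{Step 4: a small defect.} We restart the construction whenever energy is lost, a device known from the compressible Euler equations \cite{FJL}. By \eqref{en}, all suitable weak solutions with our data satisfy $\mathcal S\le C_1$. Fix $\delta>0$. If $\mathcal S\le\delta$ almost everywhere, we stop. Otherwise choose $t_1$ such that $\mathcal S(t_1)>\delta$ and $|\{t<t_1:\mathcal S(t)>\delta\}|\le\delta^2$. We take it to be a Lebesgue point of the solution with $c_i(t_1)\in L^2$.

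We keep the solution on $(0,t_1)$ and apply Steps 1--3 to the data at $t_1$. The concatenation is a suitable weak solution. After $t_1$, its function $\mathcal S$ is $\mathcal S(t_1)$ plus that of the new piece. We repeat the procedure on the new piece. It ends after at most $C_1/\delta$ restarts. Summing \eqref{slack} over the pieces gives \eqref{stress} with $C\delta(T+C_1^2)$ in place of $\eta$, and $\delta$ was arbitrary.
\end{proof}

\section{Weak-strong uniqueness}\label{s:ws}

We use the relative energy method, which was applied to dissipative solutions of nematic electrolytes in \cite{BLP}.

\begin{proof}[Proof of Theorem~\ref{thm:ws}]
A hat denotes a difference, as in $\hat v=v-\tilde v$. The one exception is $\hat m_i=m_i-\sqrt{c_i}\nabla\tilde\mu_i$, where $\tilde\mu_i=\ln\tilde c_i+z_i\tilde\psi$. Put
\begin{gather*}
\Rel=\|\hat v\|_2^2+\|\hat d\|_{H^1}^2+\|\hat\psi\|_{H^1}^2+\sum_i\int_\Omega\Big(c_i\ln\frac{c_i}{\tilde c_i}-\hat c_i\Big),\qquad
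\hat\D=\|\nabla\hat v\|_2^2+\|\hat h\|_2^2+\sum_i\|\hat m_i\|_2^2,\\
\mathcal B=\F-\tilde\F-\int_\Omega\Big(\tilde v\cdot\hat v-\tilde h\cdot\hat d+\sum_i\tilde\mu_i\hat c_i\Big).
\end{gather*}
We call a term \emph{negligible} if for each $\delta>0$ it is bounded by $\delta\hat\D+g_\delta\Rel$ for some $g_\delta\in L^1(0,T)$.

\emph{Step 1: coercivity.} Expanding the quadratic functional \eqref{Fel} about its maximizer gives
\[
F_0(\rho,d,\xi)-F_0(\tilde\rho,\tilde d,\xi)=\int_\Omega\hat\rho\tilde\psi-\tilde\Theta\cdot\hat d-\frac\varepsilon2(\hat d\cdot\nabla\tilde\psi)^2+\frac12\E(d)\nabla\hat\psi\cdot\nabla\hat\psi+\frac\tau2\int_\Gamma\hat\psi^2 .
\]
We have $\Delta\tilde d+\tilde\Theta=\tilde h-\tilde\lambda\tilde d$ and $\tilde d\cdot\hat d=-\frac12|\hat d|^2$. Hence
\begin{equation}\label{coer}
\Rel\le C\big(\mathcal B+C\|\hat d\|_2^2\big).
\end{equation}
Subtracting the two equations \eqref{kin} and testing with $\hat d$ shows that $\frac d{dt}\|\hat d\|_2^2$ is negligible.

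\emph{Step 2: symmetry of the second variation.} We claim that
\begin{equation}\label{sym}
\int_\Omega\hat\rho\,\partial_t\tilde\psi-\hat d\cdot\partial_t\tilde h=\int_\Omega\hat\psi\,\partial_t\tilde\rho-\hat h\cdot\partial_t\tilde d+\int_\Gamma\hat\psi\,\partial_t\xi+O(\Rel).
\end{equation}
Let $\ell(d,\psi)=\frac12\int_\Omega(|\nabla d|^2-\E(d)\nabla\psi\cdot\nabla\psi)-\frac\tau2\int_\Gamma\psi^2$. Equations \eqref{wd} and \eqref{wp} say that
\[
D\ell(d,\psi)[w,\chi]=\int_\Omega(\lambda d-h)\cdot w-\rho\chi-\int_\Gamma\xi\chi .
\]
First subtract this identity for the two solutions, with $(w,\chi)=\partial_t(\tilde d,\tilde\psi)$. Next differentiate it in time for the smooth solution, and take $(w,\chi)=(\hat d,\hat\psi)$. Since $|\hat d|\le2$, both left-hand sides equal $D^2\ell(\tilde d,\tilde\psi)[(\hat d,\hat\psi),\partial_t(\tilde d,\tilde\psi)]+O(\Rel)$. Because $\tilde d\cdot\partial_t\tilde d=0$, the terms with $\lambda$ on the right-hand sides differ by
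\[
\int_\Omega(\lambda-\tilde\lambda)\,\hat d\cdot\partial_t\tilde d+\tfrac12\partial_t\tilde\lambda\,|\hat d|^2=O(\Rel).
\]
This proves \eqref{sym}.

\emph{Step 3: the relative energy inequality.} By density we may test \eqref{wv} with fields in $C^1([0,T];W^{1,4}_{0,\sigma})$. In both momentum balances we replace $\rho\nabla\psi$ by $\sum_i\sqrt{c_i}m_i$, which differs from it by a gradient.

We test the equations of the weak solution for $(v,d,c_i)$ with $(\tilde v,-\tilde h,\tilde\mu_i)$. We test those of the smooth solution with $(\hat v,-\hat h,\zeta_i)$, where $\zeta_i=\hat c_i/\tilde c_i+z_i\hat\psi$. Note that $\tilde c_i\nabla\zeta_i=\sqrt{c_i}\hat m_i-z_i\hat c_i\nabla\hat\psi$. We combine the results with \eqref{en}, the energy equality for the smooth solution, and \eqref{sym}. The terms with $\partial_t\xi$ cancel. With $y=(\nabla v,h)$ and $\tilde u_i=\tilde v-\Lambda_i(\tilde d)\nabla\tilde\mu_i$, we obtain for almost every $t$
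\begin{align*}
\mathcal B(t)&+\int_0^t\!\!\int_\Omega\Q_d(\hat y,\hat y)+\sum_i\Lambda_i(d)\hat m_i\cdot\hat m_i\le C\int_0^t\Rel\\
&+\int_0^t\!\!\int_\Omega\nabla\hat d^T\hat h\cdot\tilde v-\nabla\hat d^T\tilde h\cdot\hat v-(\hat v\cdot\nabla)\tilde v\cdot\hat v-(\Q_d-\Q_{\tilde d})(\tilde y,\hat y)\\
&+\sum_i\int_0^t\!\!\int_\Omega z_i\hat c_i\,\tilde u_i\cdot\nabla\hat\psi-\hat c_i\nabla\tilde\mu_i\cdot\hat v-\sqrt{c_i}\big(\Lambda_i(d)-\Lambda_i(\tilde d)\big)\nabla\tilde\mu_i\cdot\hat m_i .
\end{align*}
The dissipation on the left controls $\int_0^t\hat\D$. The terms in the second line are negligible by Young's inequality.

\emph{Step 4: large concentrations.} Let $K=4\max_{i,\overline Q}\tilde c_i$. The relative entropy satisfies
\[
\int_{\{c_i\le K\}}\hat c_i^2+\int_{\{c_i>K/2\}}c_i\le C\Rel .
\]
In particular $\int c_i|\hat d|^2\le C\Rel$, so the last term in Step 3 is negligible. The other two terms of that line are $O(\Rel)$ on $\{c_i\le K\}$. On the complement, interpolation gives
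\[
\int_{\{c_i>K\}}c_i|\hat v|\le C\Rel^{3/4}\|c_i\|_3^{1/4}\|\nabla\hat v\|_2 .
\]
This is negligible, since $\Rel$ is bounded and $c_i\in L^1L^3$. Finally, Lemma~\ref{lem:sep} gives $\int_{\{c_i>K\}}c_i|\nabla\psi|^2\le C(\hat\D+\Rel)$. Therefore
\[
\int_{\{c_i>K\}}c_i|\nabla\hat\psi|\le C\Rel^{1/2}(\hat\D+\Rel)^{1/2},
\]
which is negligible too. With \eqref{coer} we arrive at $\Rel(t)\le\int_0^tg\Rel$ for some $g\in L^1(0,T)$. Gronwall's lemma gives $\Rel=0$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
We discretize space and time. The unknowns for the ions are the electrochemical potentials, in the spirit of \cite{Ju}.

\emph{Step 1: the scheme.} Let $\theta=T/n$. Let $X_n$ be spanned by the first $n$ Stokes eigenfunctions. Let $Y_n$ be spanned by the first $n$ vector-valued Dirichlet eigenfunctions, with $L^2$-projection $P_n$. Let $Z_n$ be the space of polynomials of degree at most $n$, and let $d_\Gamma$ be the harmonic extension of $d_0|_\Gamma$. We start from the projection of $v_0$, from $d_\Gamma+P_n(d_0-d_\Gamma)$ and from $c_0$. A bar marks values at the previous time step.

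Given $(v,g,\mu)\in X_n\times Y_n\times Z_n^N$, put
\[
d=\bar d+\theta g,\qquad h=g+P_n\big((v\cdot\nabla)\bar d-\K(\bar d)\nabla v\big),\qquad c_i=e^{\mu_i-z_i\psi},
\]
where $\psi$ solves \eqref{rp} with $\rho=\sum z_ie^{\mu_i-z_i\psi}$. This right-hand side decreases in $\psi$, so $\rho\operatorname{sign}\psi\le\sum|z_i|e^{\mu_i}$. Stampacchia's truncation argument then bounds $\psi$ in $L^\infty$. By monotonicity there is a unique solution, and it depends continuously on $(d,\mu)$ in $H^1$. Note that $m_i=\sqrt{c_i}\nabla\mu_i$.

Let $W^*$ and $\Theta^*$ be the averages of $W_\kappa'$ and $\partial_d\La_\kappa(\cdot,\nabla\psi)$ over the segment from $\bar d$ to $d$. We require, for all $(\phi,w,\zeta)\in X_n\times Y_n\times Z_n^N$,
\begin{align*}
\int_\Omega\Big(\frac{v-\bar v}\theta+(\bar v\cdot\nabla)v+\nabla\bar d^Th+\sum_ic_i\nabla\mu_i\Big)\cdot\phi+S(\bar d;\nabla v,h):\nabla\phi&=0,\\
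\int_\Omega\nabla d:\nabla w+(h+W^*-\Theta^*)\cdot w&=0,\\
\sum_i\int_\Omega\Big(\frac{c_i-\bar c_i}\theta+\theta\mu_i\Big)\zeta_i+c_i\big(\Lambda_i(d)\nabla\mu_i-v\big)\cdot\nabla\zeta_i&=0 .
\end{align*}

\emph{Step 2: solvability.} Using the new potential as a competitor in \eqref{Fel} at the previous step gives
\[
F_\kappa-\bar F_\kappa\le\int_\Omega(\rho-\bar\rho)\psi-\Theta^*\cdot(d-\bar d)+\int_\Gamma(\xi-\bar\xi)\psi .
\]
Take $(\phi,w,\zeta)=(v,g,\mu)$ and use the convexity of the entropy. The sum of the three left-hand sides is then at least
\begin{equation}\label{disc}
\frac1\theta\Big(\F_\kappa-\bar\F_\kappa+\frac12\|v-\bar v\|_2^2+\frac12\|\nabla(d-\bar d)\|_2^2-\int_\Gamma(\xi-\bar\xi)\psi\Big)+\D_n+\theta\|\mu\|_2^2 .
\end{equation}
Here $\D_n$ is $\D$ with $\Q_{\bar d}$ in place of $\Q_d$. The expression \eqref{disc} tends to infinity with $|(v,g,\mu)|$. So Brouwer's theorem gives a solution, and for this solution \eqref{disc} is nonpositive.

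\emph{Step 3: the limit $n\to\infty$.} We sum \eqref{disc} over the time steps and pass to piecewise constant interpolants. The energy and the time integral of the dissipation are bounded, and \eqref{ion} holds. The quantities $\theta\mu$, $v-\bar v$ and $\nabla(d-\bar d)$ are $O(\sqrt\theta)$ in $L^2(Q)$.

Since $\Delta d\in Y_n$, we have $\Delta d=h+P_n(W^*-\Theta^*)$. For fixed $\kappa$ this is bounded in $L^2(Q)$, by \eqref{torque} and the bound for $d$ in $L^\infty L^6$. So $d-d_\Gamma$ is bounded in $L^2H^2$.

When tested with a fixed element of $\bigcup X_n$, $\bigcup Y_n$ or $\bigcup Z_n$, the difference quotients of $v$, $d$ and $c_i$ are bounded in $L^{10/9}(0,T)$. Together with the spatial bounds, this gives strong convergence of $v$ in $L^2(Q)$ and of $d$ in $L^2H^1$ along a subsequence. Lemma~\ref{lem:comp} applies, and its argument also covers $\Theta^*$. Thus all terms converge, and the limit equations extend to the required test functions by density. The energy inequality follows from \eqref{disc} by lower semicontinuity. Equation \eqref{kin} gives $\partial_td\in L^2L^{3/2}$.

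\emph{Step 4: the bound $|d|\le1$.} The limit satisfies
\[
\partial_td+(v\cdot\nabla)d-\Delta d+W_\kappa'(d)=\K(d)\nabla v+\Theta_\kappa .
\]
The right-hand side is orthogonal to $d$ where $|d|\ge1$. Test with $(|d|-1)_+\,d/|d|\in L^\infty H^1_0$, which is the derivative of the convex function $\frac12(|d|-1)_+^2$. The transport term vanishes, and the terms with $\Delta d$ and $W_\kappa'$ are nonnegative. So $\int_\Omega(|d|-1)_+^2$ is nonincreasing. It vanishes at $t=0$, and hence at all times.
\end{proof}

\end{document}
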